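# Fundamental Limits of Cooperation in a Persistent Environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral efficiency of a large cooperative network is widely held to saturate in the transmit power whenever its channels vary. This paper determines when that is so, in a model where fading is caused by user motion and by $\rho$ fluctuating scatterers per cell. The main result is a sharp threshold. With coherence length $L$ and a persistent environment that no node knows in advance, the uplink of an infinite network has exactly $(L-\rho)/(L+1)$ degrees of freedom per user if $\rho<L$. If $\rho\ge L$, its capacity is bounded in the power under every signaling scheme. In particular, mobility alone never causes saturation, even though every block then has exactly the independent Rayleigh statistics from which saturation was first derived. In that case, base stations that know the environment need only two pilot symbols, shared by all users, to make the downlink noise-limited as well. If the environment is replaced every $T$ blocks, a ceiling returns, and for $\rho<L$ it grows as $\log T$.

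## I. Introduction

Base stations (BSs) that process their signals jointly can put interference to use, provided they know the channels that carry it. A network of $N$ cells has $N^2$ channels, but it collects only $NL$ observations in a coherence block of $L$ symbols. Lozano, Heath and Andrews [1] drew a far-reaching conclusion from this imbalance: in a large network with any amount of channel variation, the spectral efficiency per user has a ceiling that no power or technology can lift.

The $N^2$ channels do not change for $N^2$ separate reasons, however. They change because users move, and because some objects around them do. These causes are only proportional to $N$ in number. Is the ceiling a consequence of channel variation, or of treating each link as a fresh unknown in each block?

### A. Background and Status Quo

The noncoherent analysis in [1] rests on the following model.

**Relationship 1.** *In each block, BS $n$ observes*
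$$Y_n=\sum_{k=1}^N H_{nk}X_k+Z_n\in\mathbb C^L, \tag{1}$$
*where $X_k$ is the signal of user $k$ and $Z_n\sim\mathcal N_{\mathbb C}(0,I)$. The coefficients $H_{nk}\sim\mathcal N_{\mathbb C}(0,g_{nk})$ are independent across links and across blocks.*

For full-rank inputs whose law is fixed up to scaling, [1] bounds the spectral efficiency independently of the power $P$. Villacrés, Koch and Vazquez-Vilar [2], [3] allow the input law to depend on $P$. They prove saturation for noncooperating cells that share a codebook distribution. These results agree with the fact that a generic block-fading MIMO channel has at most $L/4$ degrees of freedom (DoF), however many antennas it has [4], [5].

Structure in the fading is known to help in other settings.

- Generic correlation within a block increases the noncoherent DoF [6], [7].
- The DoF of a point-to-point channel with finitely many paths were recently determined in [8].
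- Spatial correlation reduces training overhead [9]. It also overcomes pilot contamination when the arrays grow and the number of cells is fixed [10].
- Channel knowledge maps store the channel as a function of position [11], and have been extended to moving scatterers [12].

None of these works decides whether saturation occurs. That question concerns a fixed number of antennas per user, with $N\to\infty$ *before* $P\to\infty$. It calls for bounds whose error per user is uniform in $N$.

### B. Modeling the Causes of Fading

Rayleigh fading is classically derived by moving a terminal through a fixed random field [13]. We keep that field in the model.

**Relationship 2 (Proposed Model).** *The observations obey (1) with*
$$H_{nk}=\sqrt{g_{nk}}\,f_{nk}(\theta_k)+\sum_{j=1}^{\rho N}\sqrt{g_{n[j]}\,g_{[j]k}}\;a_{nj}\,s_j\,b_{jk}(\theta_k). \tag{2}$$
*Here $\theta_k$ is the position of user $k$, and $s_j$ is the reflection coefficient of scatterer $j$, which lies in cell $[j]$. Both are redrawn in every block. The environment $\mathcal E=(f,a,b)$ is redrawn every $T$ blocks.*

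For $\rho=0$ and $T=1$ this is Relationship 1. For $\rho=0$ and any $T$, each block still has the law of Relationship 1.

### C. Summary of Contributions

The main result is Corollary 1, which collects Propositions 2–4. Write
$$D=\frac{(L-\rho)^+}{L+1},\qquad P_T=T^{\gamma/2-1}, \tag{3}$$
where $\gamma>2$ is the distance-decay exponent. The findings are as follows.

1. In a persistent environment, the uplink saturates if and only if $\rho\ge L$.
2. For $\rho<L$, the capacity per user is $D\log P+O(\log\log P)$ throughout $P\le P_T$. The converse covers all input laws, and the achievable rate includes the cost of learning $\mathcal E$.
3. Under mobility alone, the capacity per user is $\frac{L}{L+1}\log\min\{P,P_T\}$ for all $P$ and $T$, up to a double-logarithmic term.
4. Under mobility alone, BSs that know $\mathcal E$ achieve $(1-2/L)\log P-O(1)$ per user on the downlink, with two pilot symbols for the whole network.

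The use of Jacobians and Bézout's theorem comes from [6], [7]. The additional step here is a localization argument, which reduces the Jacobian of the entire network to those of small groups of cells at a bounded cost per cell. Franceschetti, Migliore and Minero [14] showed that physical structure can invalidate an optimistic prediction of independent fading. Here it removes a pessimistic one.

## II. Detailed System Model

### A. Large-Scale Modeling

The cells are indexed by a $\sqrt N\times\sqrt N$ square in $\mathbb Z^2$, with $\sqrt N$ a multiple of $L(L+1)$. Each holds one single-antenna BS, one single-antenna user, and an integer number $\rho\ge0$ of scatterers. We number the cells along a snake path, so that consecutive cells are adjacent. The geometry profile satisfies
$$c_1(1+|n-k|)^{-\gamma}\le g_{nk}\le c_2(1+|n-k|)^{-\gamma}, \tag{4}$$
where $|n-k|$ is the distance between cells and $c_1,c_2>0$. Hexagonal layouts are included.

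Throughout, $c$ is a positive constant that may change from line to line. It depends only on $L,\rho,\gamma,c_1,c_2$ and the set $\Lambda$ below, and **never on $N$, $P$ or $T$**. From (4),
$$\sum_k g_{nk}\le c,\qquad \sum_n g_{nk}\le c,\qquad \sum_i g_{ni}g_{ik}\le c\,g_{nk}, \tag{5}$$
and $g_{nk}\le c\,g_{n'k}$ for adjacent $n,n'$. The third bound in (5) holds because one of $|n-i|$ and $|i-k|$ is at least $|n-k|/2$.

### B. Small-Scale Modeling

The positions $\theta_k=(\theta_k^1,\theta_k^2)$ are uniform on $[0,2\pi)^2$, and $s_j\sim\mathcal N_{\mathbb C}(0,1)$. They are independent across indices and blocks, so nothing can be gained by tracking.

The $a_{nj}$ are $\mathcal N_{\mathbb C}(0,1)$. Each $f_{nk}$ and each $b_{jk}$ is a sum of plane waves
$$|\Lambda|^{-1/2}\sum_{\mu\in\Lambda}\phi_\mu e^{\mathrm i\mu\cdot\theta},\qquad \phi_\mu\sim\mathcal N_{\mathbb C}(0,1),$$
with its own coefficients. All these Gaussian variables are independent. The set $\Lambda\subset\mathbb Z^2$ is finite and contains $(0,0)$, $(1,0)$ and $(0,1)$.

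The entries in a row of $H$ have zero mean and are uncorrelated. By (5),
$$\mathbb E|H_{nk}|^2\le c\,g_{nk}. \tag{6}$$

**Example 1.** Let $\rho=0$, and let $\Lambda$ be the lattice points of a disk whose radius is the side of a user's range of motion, measured in wavelengths. In each block the links are independent and Rayleigh. The correlation coefficient between two blocks is at most $1/|\Lambda|$.

### C. Spectral Efficiency

Logarithms are natural and $P\ge1$. The channel is memoryless across periods of $T$ blocks. The uplink sum capacity per user is therefore
$$C_N(P,T)=\frac1{NLT}\sup I(X;Y),$$
where $X$ and $Y$ span one period, and the users send independent signals of average power at most $P$ per symbol. A time-sharing variable can be carried in every conditioning below and is omitted. The BSs decode jointly, there is no feedback, and no node is given $\mathcal E$, $\theta$ or $s$.

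We write $C(P,T)$ for any limit point of $C_N(P,T)$ as $N\to\infty$. Discrete and differential entropy are denoted by $\mathsf H$ and $\mathfrak h$.

## III. Pilot-Based Channel Estimation

With orthogonal pilots, a cooperating cluster cannot contain more than $L$ users. This restriction disappears when the BSs estimate positions. In this section only, $\rho=0$, the BSs are given $\mathcal E$, and the downlink matrix in a block is $H^{\mathsf T}$.

All odd-numbered users send $\sqrt P$ in the first symbol of the block, and all even-numbered users do so in the second. The BSs draw $\hat\theta$ from the posterior law of $\theta$. Let $\delta_k$ be the distance from $\hat\theta_k$ to $\theta_k$, modulo $2\pi$ in each coordinate.

**Proposition 1.** *Let $L\ge3$. For every $N$,*
$$\frac1N\sum_k\mathbb E\log(1+P\delta_k^2)\le c. \tag{7}$$
*With power at most $P$ per BS and no channel knowledge at the users, the downlink achieves an average rate per user of at least $(1-2/L)\log P-c$.*

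**Proof:** See Appendix B.

Each pilot is shared by half of the network, yet a typical user is located to within $O(P^{-1/2})$. The reason is that an error in one position, which has two real coordinates, must escape notice at two BSs, which supply four real observations.

## IV. Noncoherent Detection

We now return to the uplink, with no side information and no restriction to pilots.

**Proposition 2.** *For $\rho<L$ and all $N,P,T$,*
$$C_N(P,T)\ge D\log\min\{P,P_T\}-c.$$

**Proof:** See Appendix C.

The scheme activates a fraction $D$ of the users. Each contributes $L$ complex data symbols and a position, which counts as one more complex unknown. The scatterers add $\rho$ unknowns per cell. Since $D(L+1)+\rho=L$, there are as many unknowns as observations. The proof shows that solving this nonlinear system, in which every equation involves every user, loses only a bounded amount of information per cell.

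No other signaling does better, whatever its power control or rank.

**Proposition 3.** *For all $P$ and $T$,*
$$C(P,T)\le\begin{cases}D\log P+c\log(2+\log P),&\rho<L,\\ c,&\rho\ge L.\end{cases}$$
*These bounds hold even if the BSs are given $\mathcal E$ and the users encode jointly.*

**Proof:** See Appendix D.

A finite lifetime of the environment does impose a ceiling.

**Proposition 4.** *For all $\rho,P,T$, we have $C(P,T)\le\log P_T+c$. If $\rho=0$, then also*
$$C(P,T)\le D\log P_T+c\log(2+\log P_T).$$

**Proof:** See Appendix E.

**Corollary 1.** *Let $C(P)$ be any limit point of $C(P,T)$ as $T\to\infty$. Then*
$$\lim_{P\to\infty}\frac{C(P)}{\log P}=\frac{(L-\rho)^+}{L+1},$$
*and $C(P)$ is bounded if and only if $\rho\ge L$. Moreover, for $\rho=0$ and $P_*=\min\{P,T^{\gamma/2-1}\}$,*
$$-c\le C(P,T)-\frac L{L+1}\log P_*\le c\log(2+\log P_*).$$

The two causes of fading enter $D$ differently. An unknown position costs nothing while its user is silent, so mobility appears in the denominator. A scatterer is illuminated by whichever users transmit, so scatterers appear in the numerator.

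**Example 2.** Let $L=1$ and $\rho=0$, so that every user takes a fresh position in every symbol. Under Relationship 1, even an isolated link has zero DoF. In a persistent environment, the infinite network has $1/2$ DoF per user.

**Example 3.** Take the vehicular value $L=1000$ and the exponent $\gamma=3.8$ from [1]. Then $D\approx0.999$ for $\rho=0$ and $D\approx0.899$ for $\rho=100$. For $\rho=0$, the ceiling rises asymptotically by about $3$ bits/s/Hz/user for each tenfold increase in $T$.

## V. Concluding Discussion

For $\rho<L$, the DoF regime extends at least to powers of order $P_T$, a level set by the lifetime of the environment. For $\rho\ge L$, saturation occurs however long the environment lasts. The noncoherent bound of [1] is consistent with this, since it concerns $T=1$. What fails is the broader conclusion that every form of channel variation forces a ceiling.

### A. Beyond Single Scattering

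The absence of a ceiling does not depend on Gaussian fields or on single reflections.

**Proposition 5.** *Let $H=\Phi(\omega)$, where $\omega\in[0,1]^{pN}$ is IID across blocks with any law. Suppose the BSs know $\Phi$ and $\|\Phi(\omega)-\Phi(\omega')\|_F\le\beta\|\omega-\omega'\|$. Then Gaussian inputs achieve, per user,*
$$\frac1N\mathbb E\log\det(I+PHH^\dagger)-\frac pL\log\lceil\sqrt P\rceil-\log(1+\beta^2p).$$

**Proof:** See Appendix F.

For example, in a passive multiport network $H$ is a submatrix of $(A+\operatorname{diag}(z))^{-1}$, where the loads $z$ have nonnegative real parts. If losses make $(A+A^\dagger)/2\succeq R_0I$, the resolvent identity gives the Lipschitz constant $R_0^{-2}$ in $z$, at every network size. Thus $\rho$ bounded fluctuating loads per cell cost at most $\rho/L$ DoF relative to perfect receiver knowledge, with all orders of scattering included. Unknown oscillator phases can likewise be included in $\omega$ whenever the Lipschitz condition holds.

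### B. Future Directions

Several questions remain open. For $0<\rho<L$, the ceiling is shown only to lie between $D\log P_T-c$ and $\log P_T+c$. The downlink result covers $\rho=0$ with a known environment, and the converses do not cover feedback. The constants have not been evaluated, so the results give growth laws and no numerical predictions. Finally, the receivers used here are not computationally efficient.

## Appendix

### A. Auxiliary Results

The first lemma is a form of Mahler's inequality [15].

**Lemma 1.** *Let $p\ne0$ be a complex polynomial of degree at most $d$ in $v$ independent variables, each $\mathcal N(0,1/2)$ or uniform on the unit circle. Let $\|p\|$ be the largest modulus of its coefficients. Then $|\mathbb E\log|p|-\log\|p\||\le c_{v,d}$. In particular, deleting monomials raises $\mathbb E\log|p|$ by at most $2c_{v,d}$.*

**Proof:** The upper bound follows from the triangle inequality. For either law, $\mathbb E\log|\xi-z|\ge\log\max\{1,|z|\}-c$ uniformly in $z\in\mathbb C$. The coefficients of $\alpha\prod_i(\xi-z_i)$ are at most $2^d|\alpha|\prod_i\max\{1,|z_i|\}$ in modulus. This proves the lower bound for $v=1$. In general, integrate one variable at a time, each time retaining the power of that variable that occurs in a fixed monomial with largest coefficient. ∎

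The next lemma follows the method of [7].

**Lemma 2.** *Let $\xi$ have $v$ independent coordinates, each $\mathcal N(0,1/2)$ or a uniform angle. Let $\Phi(\xi)\in\mathbb R^v$ be polynomial of degree at most $d$ in the Gaussian coordinates and in the sines and cosines of the angles. If its Jacobian determinant $J$ is almost surely nonzero, then*
$$\mathfrak h(\Phi(\xi))\ge\mathbb E\log|J|-v\log(2d).$$

**Proof:** Adjoin the equations $\cos^2+\sin^2=1$. By Bézout's theorem, a point has at most $(2d)^v$ preimages with $J\ne0$. Let $p$ and $q$ be the densities of $\xi$ and $\Phi(\xi)$. The area formula gives $\mathbb E[q(\Phi(\xi))|J|/p(\xi)]\le(2d)^v$. Apply Jensen's inequality and $\mathfrak h(\xi)\ge0$. ∎

**Lemma 3.** *If $A$ users transmit in a block, each with power at most $P$, then*
$$I(\theta,s;Y\mid X,\mathcal E)\le(A+\rho N)\log P+cN.$$

**Proof:** Round the active positions and all $s_j$ to a grid of spacing $P^{-1/2}$. The rounded values have entropy at most $(A+\rho N)\log P+cN$. The resulting errors in a row of $H$ are uncorrelated, with variances at most $cg_{nk}/P$ by (5). Hence $Y$ can be predicted with mean-square error $cN$, and the remaining information is at most $cN$. ∎

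The last lemma says that a slowly varying covariance is cheap to describe. The idea that neighboring outputs reveal each other's scale also underlies [2], [3], [16].

**Lemma 4.** *Let $M_1,\dots,M_v\succeq I$ be random $m\times m$ matrices with $\beta^{-1}M_i\preceq M_{i+1}\preceq\beta M_i$. There are discrete functions $G_i$ of these matrices with $G_i\preceq M_i\preceq3G_i$ and*
$$\mathsf H(G_1,\dots,G_v)\le c_\beta m^2\big(v+\log(2+\mathbb E\operatorname{Tr}M_1)\big).$$

**Proof:** In operator norm, a ball of Hermitian matrices of radius $R$ has a $\delta$-net of size at most $(1+2R/\delta)^{m^2}$. Given $G_i$, the matrix $B=G_i^{-1/2}M_{i+1}G_i^{-1/2}$ has spectrum in $[1/\beta,3\beta]$. Choose a net point $B'$ within $\delta=1/(3\beta)$ of $B$. Then $B/3\preceq B'-\delta I\preceq B$, so take $G_{i+1}=G_i^{1/2}(B'-\delta I)G_i^{1/2}$. For $G_1$, first describe $\lceil\operatorname{Tr}M_1\rceil$, and then use a $1/3$-net of the ball with that radius. ∎

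### B. Proof of Proposition 1

*Estimation.* Let $V(\theta)\in\mathbb C^{2N}$ be the noiseless pilot observation and $Y$ the noisy one. The triples $(\mathcal E,\theta,Y)$ and $(\mathcal E,\hat\theta,Y)$ have the same law, so $\mathbb E\|V(\theta)-V(\hat\theta)\|^2\le8N$.

Let $\mathbb E_0$ denote expectation when $\mathcal E,\theta,\hat\theta$ are independent. The divergence of their true law from this product law is $I(\theta;\hat\theta\mid\mathcal E)$, which is at most $N\log P+cN$ by Lemma 3. Put
$$\psi=\tfrac12\sum_k\log(1+P\delta_k^2)-\|V(\theta)-V(\hat\theta)\|^2.$$
The Donsker–Varadhan inequality gives
$$\mathbb E\psi\le N\log P+cN+\log\mathbb E_0e^\psi. \tag{8}$$

Under $\mathbb E_0$, and given the positions, the entries of $V(\theta)-V(\hat\theta)$ are independent complex Gaussians. Pair cells $2i-1$ and $2i$. At both BSs of the pair containing $k$, the entry for the pilot symbol of user $k$ has variance at least $P\delta_k^2/c$. Since $\mathbb Ee^{-|z|^2}=(1+\sigma^2)^{-1}$ for $z\sim\mathcal N_{\mathbb C}(0,\sigma^2)$,
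$$\mathbb E_0e^\psi\le c^N\prod_k\mathbb E_0(1+P\delta_k^2)^{-3/2}\le(c/P)^N.$$
Substitution in (8) proves (7).

Let $\hat H=H(\hat\theta)$ and $\Delta_k=\sum_n|H_{nk}-\hat H_{nk}|^2$. Bounding the gradients of the fields by their coefficients gives $\Delta_k\le A_k\delta_k^2$, where $A_k$ depends only on $\mathcal E$ and $\mathbb EA_k\le c$. Thus
$$\sum_k\mathbb E\log(1+P\Delta_k)\le cN. \tag{9}$$

*Transmission.* We use Tomlinson–Harashima precoding [17]. Factor $\hat H^{\mathsf T}=RQ$, with $Q$ unitary and $R$ lower triangular with positive diagonal. Let $j_k$ be the least nonnegative integer with $2^{-j_k}\le R_{kk}$.

The matrix $\hat H$ has the law of $H$. Applying Lemma 1 to its diagonal entries in turn gives $\sum_k\mathbb E\log R_{kk}=\mathbb E\log|\det\hat H|\ge-cN$. Also $\mathbb ER_{kk}^2\le c$. Hence $\sum_k\mathbb Ej_k\le cN$.

Let the data symbols $d_k$ be IID uniform on $\mathbb C/\sqrt P\,\mathbb Z[\mathrm i]$. Define $R_{kk}u_k$ as the reduction of $d_k-\sum_{i<k}R_{ki}u_i$ to the centered square of side $2^{-j_k}\sqrt P$, and transmit $Q^\dagger u$. Given $(H,\hat H)$, the $u_k$ are independent and centered, with variance at most $P$. The power constraints therefore hold.

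Modulo $\sqrt P\,\mathbb Z[\mathrm i]$, user $k$ receives $d_k+\nu_k+W_k$. Here $\nu_k$ takes at most $4^{j_k}$ values given $j_k$, and $\mathbb E[|W_k|^2\mid H,\hat H]\le1+P\Delta_k$. Its rate per data symbol is at least
$$\log P-\mathsf H(\nu_k)-\mathfrak h(W_k).$$
We have $\mathsf H(\nu_k)\le c(1+\mathbb Ej_k)$. Comparison with the density $\pi^{-1}(1+|w|^2)^{-2}$ gives $\mathfrak h(W_k)\le\log\pi+2\mathbb E\log(2+P\Delta_k)$. Sum over $k$ using (9), and over the $L-2$ independent data symbols. ∎

### C. Proof of Proposition 2

Lowering the power if necessary, assume $P\le P_T$. Split the snake path into groups of $L(L+1)$ consecutive cells, and activate $A_0=L(L-\rho)$ users in each. There are $DN$ active users. They send $X_k=\sqrt P\,x_k$, with $x_k\sim\mathcal N_{\mathbb C}(0,I)$ independent across users and blocks.

Fix a block. Consider the map that sends the active $(x_k,\theta_k)$ and all the $s_j$ to $Hx$. Its domain and range both have real dimension $2NL$. Let $J$ be its Jacobian determinant. Steps 1 and 2 show that, averaging also over $\mathcal E$,
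$$\mathbb E\log|J|\ge-cN. \tag{10}$$

*Step 1: Localization.* Call the real and imaginary parts of the $a_{nj}$ and of the coefficients of the $f_{nk}$ the *variables of BS $n$*. The $2L$ Jacobian rows of that BS are linear and homogeneous in these variables, and no other row contains them.

Boundedly many of these variables have $j$ or $k$ in the group of $n$. Condition on everything except those, and retain only the monomials of $J$ that have full degree $2L$ in them. This is the same as setting the other variables of BS $n$ to zero. By Lemma 1, it raises $\mathbb E\log|J|$ by at most $c$. Do this for each $n$ in turn.

Now the rows of a group $\mathcal G$ are linear and homogeneous in the coefficients of the $f_{nk}$ with $n,k\in\mathcal G$ and of the $b_{jk}$ with $[j]\in\mathcal G$. These coefficients occur in no other rows. Retain the monomials of full degree in the boundedly many of them that have $k\in\mathcal G$. This sets $b_{jk}=0$ for $k\notin\mathcal G$, again at cost $c$.

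Once this has been done for each group, the Jacobian is block diagonal. Therefore
$$\mathbb E\log|J|\ge\sum_{\mathcal G}\mathbb E\log|J_{\mathcal G}|-cN,$$
where $J_{\mathcal G}$ is the Jacobian determinant of group $\mathcal G$ in isolation.

*Step 2: One group.* Up to a factor of modulus one, $J_{\mathcal G}$ is a polynomial of bounded degree in boundedly many Gaussian and unit-circle variables. The gains rescale those variables by factors in $[1/c,c]$. By Lemma 1, (10) follows if $J_{\mathcal G}\not\equiv0$ when all gains equal one. We exhibit a point where it is nonzero.

Take $\theta=0$ and $s=0$. Call $(n,\ell)$ a *slot* if cell $n\in\mathcal G$ has no active user and $1\le\ell\le L$. The number of slots is
$$L^2(\rho+1)=A_0+\rho L(L+1).$$
We can therefore match the slots with the active users and the scatterers. Since $A_0\ge L$, we can do so in such a way that every $\ell$ occurs in the slot of some user. Choose the remaining values as follows.

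- If user $k$ has slot $(n,\ell)$, let $x_k$ be the $\ell$th unit vector, let $f_{kk}\equiv1$, and let $f_{nk}(\theta)=(e^{\mathrm i\theta^1}-1)+\mathrm i(e^{\mathrm i\theta^2}-1)$.
- If scatterer $j$ has slot $(n,\ell)$, let $a_{nj}=1$, and let $b_{jk}\equiv1$ for one user whose $x_k$ is the $\ell$th unit vector.
- Set all other fields and couplings to zero.

The differential of the output at an active cell $k$ is $dx_k$. In the slot of user $k$ it is $\mathrm i\,d\theta_k^1-d\theta_k^2$, and in the slot of scatterer $j$ it is $ds_j$. This linear map is invertible, which proves (10).

*Step 3: Rate with a known environment.* Lemma 2 and (10) give $\mathfrak h(Y\mid\mathcal E)\ge NL\log P-cN$. Lemma 3 gives $\mathfrak h(Y\mid X,\mathcal E)\le(D+\rho)N\log P+cN$. Since $L-\rho-D=LD$, each block satisfies
$$I(X;Y\mid\mathcal E)\ge NLD\log P-cN. \tag{11}$$

*Step 4: Cost of learning.* Over a period of $T$ blocks, independence gives
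$$I(X;Y)\ge I(X;Y\mid\mathcal E)-I(\mathcal E;Y\mid X,\theta,s),$$
and the last term is at most
$$I(f,a;Y\mid b,X,\theta,s)+I(b;Y\mid f,a,X,\theta,s).$$
Each of these concerns Gaussian coefficients observed through a known linear map. The column that multiplies a coefficient linking cells $n$ and $k$ has expected squared norm at most $cPTg_{nk}$. By the inequalities of Hadamard and Jensen, the total is at most
$$c\sum_{n,k}\log(1+cPTg_{nk})\le cN(PT)^{2/\gamma}\le cNT.$$
The first inequality follows from (4) by comparison with an integral, and the second from $P\le P_T$. Combine this with (11). ∎

### D. Proof of Proposition 3

We prove a single-block bound that allows colored noise, since Appendix E needs it. Define
$$S_n=\sum_kg_{nk}X_kX_k^\dagger,\qquad U_j=\sum_k\sqrt{g_{[j]k}}\,b_{jk}(\theta_k)X_k.$$
Given $(X,\theta)$, the $U_j$ are independent with laws $\mathcal N_{\mathbb C}(0,S_{[j]})$.

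**Lemma 5.** *Let the noise at BS $n$ have deterministic covariance $K_n\succeq I$, with $K_n\preceq cK_{n'}$ for adjacent cells. Let $X$ be any finite-power input independent of $(\mathcal E,\theta,s)$ and the noise. Put*
$$o_k=X_k^\dagger K_k^{-1}X_k,\qquad u_k=\sum_ng_{nk}X_k^\dagger K_n^{-1}X_k,\qquad\bar u=\frac1N\sum_k\mathbb Eu_k,$$
*and $\eta=cN+c\log(2+\mathbb E\operatorname{Tr}(K_1+S_1))$. If $\rho\ge L$, then $I(X;Y\mid\mathcal E)\le\eta$. If $\rho<L$, then*
$$I(X;Y\mid\mathcal E)\le NLD\log(1+\bar u)+N\log(1+\log(1+\bar u))+\sum_k\mathbb E\log^+\frac{1+u_k}{1+o_k}+\eta.$$

**Proof:** Let $\tilde Y_n=K_n^{-1/2}Y_n$ and $\tilde S_n=K_n^{-1/2}S_nK_n^{-1/2}$. Let $\lambda_{n1}\ge\dots\ge\lambda_{nL}$ be the eigenvalues of $\tilde S_n$.

*Step 1: Output entropy.* The matrices $K_n+S_n$ satisfy Lemma 4 along the snake path. By (6), $\mathbb E[Y_nY_n^\dagger\mid X]\preceq c(K_n+S_n)$. Describe the matrices $G_n$ of that lemma, and apply the Gaussian entropy bound conditionally on them. This gives
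$$\mathfrak h(\tilde Y\mid\mathcal E)\le\mathfrak h(\tilde Y)\le\sum_n\sum_{i=1}^L\mathbb E\log^+\lambda_{ni}+\eta. \tag{12}$$

*Step 2: Conditional entropy.* Fix $X$. In each cell, choose orthonormal vectors as follows.

- If $\rho<L$ and $o_n\ge1$, set $e_n=1$ and $v_{n0}=K_n^{-1/2}X_n/\sqrt{o_n}$. Let $B_n$ be the compression of $\tilde S_n$ to $v_{n0}^\perp$.
- Otherwise, set $e_n=0$ and $B_n=\tilde S_n$.

Among the $\min\{\rho,L\}$ largest eigenvalues of $B_n$, let $\sigma_{n1},\dots,\sigma_{nr_n}$ be those that are at least one. Let $v_{n1},\dots,v_{nr_n}$ be corresponding eigenvectors.

Call $\theta_n$ *free* if $e_n=1$, and call $r_n$ of the $s_j$ in cell $n$ free. Condition on the remaining positions and scatterers. Let $\Phi$ map the free variables to the projections $\Phi_{ni}=v_{ni}^\dagger K_n^{-1/2}(HX)_n$. Its domain and range have equal dimension.

The Jacobian determinant $J$ of $\Phi$ is the coefficient of the top-degree form $\bigwedge_n\Omega_n$, where
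$$\Omega_n=\bigwedge_i\big(d\operatorname{Re}\Phi_{ni}\wedge d\operatorname{Im}\Phi_{ni}\big).$$
The form $\Omega_n$ is homogeneous of degree $2e_n+2r_n$ in the variables of BS $n$, and contains no variables of other BSs. Retain only its monomials of degree $2e_n$ in the coefficients of $f_{nn}$ and of degree $2r_n$ in the $a_{nj}$ of the free scatterers of cell $n$. Doing this for each $n$ produces a determinant $J'$, and Lemma 1 gives $\mathbb E\log|J|\ge\mathbb E\log|J'|-cN$.

When $e_n=1$, the field $f_{nn}$ occurs only in $\Phi_{n0}$. The retained form therefore contains the factor $d\theta_n^1\wedge d\theta_n^2$. These factors exhaust all the free position differentials, so each $d(s_jU_j)$ contributes only $U_j\,ds_j$. Hence
$$|J'|=\prod_n\Big(g_{nn}o_n\big|\operatorname{Im}(\overline{\partial_1f_{nn}}\,\partial_2f_{nn})\big|\Big)^{e_n}\Big|\det\big[\sqrt{g_{nn}}\,a_{nj}v_{ni}^\dagger K_n^{-1/2}U_j\big]_{i,j}\Big|^2,$$
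where $1\le i\le r_n$ and $j$ ranges over the free scatterers of cell $n$.

The pair $(\partial_1f_{nn},\partial_2f_{nn})$ has a fixed nondegenerate complex Gaussian law. The entries $v_{ni}^\dagger K_n^{-1/2}U_j$ are independent $\mathcal N_{\mathbb C}(0,\sigma_{ni})$. Thus
$$\mathbb E\log|J|\ge\sum_n\Big(e_n\log^+ o_n+\sum_i\log\sigma_{ni}\Big)-cN. \tag{13}$$

Apply Lemma 2 to $\Phi$. Adding noise does not reduce its entropy, and the noise gives the remaining coordinates of $\tilde Y$ nonnegative conditional entropy. So the average of the right side of (13), with a larger $c$, is a lower bound on $\mathfrak h(\tilde Y\mid X,\mathcal E)$.

If $\rho\ge L$, this cancels the sum in (12), which proves the first claim. If $\rho<L$, Cauchy interlacing gives $\sum_i\log\sigma_{ni}\ge\sum_{i=2}^{\rho+1}\log^+\lambda_{ni}$. Only $L-\rho$ eigenvalues per cell then remain in (12). Since $\sum_n\operatorname{Tr}\tilde S_n=\sum_ku_k$, Jensen's inequality yields
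$$I(X;Y\mid\mathcal E)\le(L-\rho)N\log(1+\bar u)-\sum_k\mathbb E\log(1+o_k)+\eta. \tag{14}$$

*Step 3: Counting inputs.* The vector $(\sum_ng_{nk}K_n^{-1})^{1/2}X_k$ has squared norm $u_k$. Round it to $\mathbb Z[\mathrm i]^L$. Describing $\lfloor\log(1+u_k)\rfloor$ first shows that the rounded vector has entropy at most
$$L\,\mathbb E\log(1+u_k)+\log(1+\log(1+\mathbb Eu_k))+c.$$
Given $H$ and all the rounded vectors, (6) shows that $\tilde Y$ can be predicted with mean-square error $cN$. Since $I(X;Y\mid\mathcal E)\le I(X;Y\mid H)$,
$$I(X;Y\mid\mathcal E)\le L\sum_k\mathbb E\log(1+u_k)+N\log(1+\log(1+\bar u))+cN. \tag{15}$$
Add $L$ times (14) to (15), and divide by $L+1$. ∎

Over a period, $I(X;Y)\le\sum_{t=1}^TI(X(t);Y(t)\mid\mathcal E)$. Apply Lemma 5 with $K_n=I$. Then $u_k\le c\,o_k$, and the average of $\bar u$ over blocks is at most $cP$. Use concavity and let $N\to\infty$ to obtain Proposition 3. ∎

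### E. Proof of Proposition 4

Signals now span a period and lie in $\mathbb C^m$, with $m=LT$. Terms $o(N)$ refer to fixed $P$ and $T$. We first bound the information carried by a subset of the users.

**Lemma 6.** *Let $\mathcal C$ be side information such that $(\mathcal C,X,\theta,s)$ is independent of $\mathcal E$ and the noise. Let $\mathcal A$ be a set of users determined by $\mathcal C$. Then*
$$I(X_{\mathcal A};Y\mid\mathcal C,X_{\mathcal A^c},\theta,s)\le m\,\mathbb E|\mathcal A|\log P_T+cNT+o(N).$$

**Proof:** Write $Y_n=\sum_i\xi_{ni}w_i+Z_n$. The vectors $w_i$ are the sequences $|\Lambda|^{-1/2}(e^{\mathrm i\mu\cdot\theta_k(t)}X_k(t))_t$ and $(s_j(t)U_j(t))_t$. Each belongs to a cell $[i]$. The $\xi_{ni}\sim\mathcal N_{\mathbb C}(0,g_{n[i]})$ are independent of each other and of the $w_i$.

Let $r=\lceil\sqrt T\rceil$. Tile the network by a grid of boxes $B$ with sides between $r$ and $2r$, and choose a cell $n_B$ in each. Put $q_{Bi}=c_0(r+|n_B-[i]|)^{-\gamma}$, with the constant $c_0$ small enough that $q_{Bi}\le g_{n[i]}$ for all $n\in B$. By (4),
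$$\sum_{n\in B}g_{n[i]}\le c\,r^\gamma q_{Bi}. \tag{16}$$

For $n\in B$, split $\xi_{ni}=\xi'_{ni}+\xi''_{ni}$ into independent Gaussians, with $\xi''_{ni}$ of variance $q_{Bi}$. Given the $w_i$, the term $\sum_i\xi''_{ni}w_i+Z_n$ is Gaussian noise with covariance $M_B=I+\sum_iq_{Bi}w_iw_i^\dagger$. Lemma 4, along a snake path through the boxes, gives matrices $G_B$ with entropy at most $cm^2N/r^2+o(N)\le cNT+o(N)$.

Reveal $\xi'$ and $b$, and reveal the $G_B$ at the cost of their entropy. Multiply $Y_n$ by $G_B^{-1/2}$. The noise covariance now lies between $I$ and $3I$. By (16), the signal part has expected total energy at most $cmr^\gamma N/r^2\le cNmP_T$. It also lies in a known affine subspace of dimension $d=m|\mathcal A|$.

The directions orthogonal to that subspace carry at most $Nm\log3$ nats. If $x$ is the conditional energy along the subspace, the remaining directions carry at most $d\log(x/d)\le d\log P_T+x/P_T$. Take expectations. ∎

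Taking $\mathcal A$ to be all users proves the first claim of Proposition 4. For the second, let $\rho=0$. We may assume $T\ge3$. The plan is to use a sparse random sample of the users as a source of noise for the rest.

*Step 1: A noise floor.* Put $\varepsilon=1/\log T$, $r=\lceil\sqrt T/\varepsilon\rceil$, and $q_{nk}=c_1|\Lambda|^{-1}(r+|n-k|)^{-\gamma}$. Include each user in a set $\mathcal S$ independently with probability $\varepsilon$. Define
$$w_k=\big(e^{\mathrm i\theta_k^1(t)}X_k(t)\big)_t,\qquad M_n=I+\sum_{k\in\mathcal S}q_{nk}w_kw_k^\dagger.$$
Let $K_{nt}^{-1}$ be the $t$th diagonal $L\times L$ block of $M_n^{-1}$. Then $I\preceq K_{nt}\preceq(M_n)_{tt}$. Comparing the $q_{nk}$ for different $n$ gives
$$K_{nt}^{-1}\preceq(1+|n-n'|/r)^\gamma K_{n't}^{-1}. \tag{17}$$

For $k\notin\mathcal S$, put $\bar\tau_{nk}=q_{nk}\sum_tX_k(t)^\dagger K_{nt}^{-1}X_k(t)$. We claim that, for every $n$,
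$$\mathbb E\sum_{k\notin\mathcal S}\min\{1,\bar\tau_{nk}\}\le3m/\varepsilon. \tag{18}$$

The proof uses the leverage-score sampling argument of [18]. Let $\tau_{nk}=q_{nk}w_k^\dagger M_{n,-k}^{-1}w_k$, where $M_{n,-k}$ omits user $k$. By the Sherman–Morrison formula,
$$\sum_{k\in\mathcal S}\frac{\tau_{nk}}{1+\tau_{nk}}=\operatorname{Tr}(I-M_n^{-1})\le m.$$
Since $\tau_{nk}$ is independent of whether $k\in\mathcal S$, it follows that $\sum_k\mathbb E[\tau_{nk}/(1+\tau_{nk})]\le m/\varepsilon$.

For $k\notin\mathcal S$, condition on everything but $\theta_k$. Then $\tau=\tau_{nk}$ is a positive semidefinite form in independent uniform phases. It has mean $\bar\tau=\bar\tau_{nk}$ and second moment at most $2\bar\tau^2$. The Cauchy–Schwarz inequality gives
$$\mathbb E\frac{\tau}{1+\tau}\ge\frac{\bar\tau^2}{\mathbb E[\tau(1+\tau)]}\ge\frac13\min\{1,\bar\tau\},$$
which proves (18).

*Step 2: Removing dominant users.* Let $\mathcal B$ consist of the $k\notin\mathcal S$ with $\bar\tau_{kk}>1$, and let $\mathcal R=(\mathcal S\cup\mathcal B)^c$. By (17), $\bar\tau_{nk}\le\bar\tau_{kk}$ for all $n$, and $\bar\tau_{nk}\ge4^{-\gamma}\bar\tau_{kk}$ when $|n-k|\le r$. For large $N$, at least $r^2/c$ cells are that close to $k$. Hence (18) gives
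$$\mathbb E|\mathcal B|\le c\varepsilon N,\qquad\mathbb E\sum_n\sum_{k\in\mathcal R}\bar\tau_{nk}\le3Nm/\varepsilon. \tag{19}$$

Let $\mathcal C=(\mathcal S,X_{\mathcal S},\theta_{\mathcal S},\mathcal R)$. Given its first three components, membership of $k$ in $\mathcal R$ depends only on $X_k$. The inputs therefore remain independent given $\mathcal C$. The chain rule gives
$$I(X;Y)\le I(X_{\mathcal S};Y\mid\mathcal S,X_{\mathcal S^c},\theta)+N\log2+I(X_{\mathcal B};Y\mid\mathcal C,X_{\mathcal R},\theta)+I(X_{\mathcal R};Y\mid\mathcal C,X_{\mathcal B}).$$
By Lemma 6 and (19), the first three terms total at most $cNT+o(N)$.

*Step 3: The remaining users.* For $k\in\mathcal S$, split an independent part of variance $q_{nk}$ from the coefficient of $e^{\mathrm i\theta_k^1}$ in $H_{nk}$. Reveal $\theta_{\mathcal B}$ and all of the environment except these parts. After known terms are subtracted, BS $n$ observes the signals of $\mathcal R$ in independent noise $W_n\sim\mathcal N_{\mathbb C}(0,M_n)$.

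Let $V_n$ be the same signals in fresh noise $W_n'$ with covariance $K_n=\bigoplus_tK_{nt}$. The information that the actual observations add to $V$ is at most
$$\sum_n\big(\mathfrak h(W_n-W_n')-\mathfrak h(W_n)\big)=\sum_n\log\det(I+M_n^{-1}K_n)\le\sum_n\operatorname{Tr}(M_n^{-1}K_n)=Nm.$$

Given $\mathcal C$, apply Lemma 5 to each block of $V$, with the inputs outside $\mathcal R$ set to zero. In block $t$, put $y_k=\sum_nq_{nk}X_k(t)^\dagger K_{nt}^{-1}X_k(t)$. By (19), the mean of $y_k$ over users, blocks and $\mathcal C$ is at most $3L/\varepsilon$.

Split the sum defining $u_k$ at $|n-k|=r$. Using (17) inside this radius and $g_{nk}\le cq_{nk}$ outside gives $u_k\le c(o_k+y_k)$. Restricting the sum defining $y_k$ to the same radius gives $o_k\le c\,r^{\gamma-2}y_k$. Thus $(1+u_k)/(1+o_k)\le c(1+y_k)$, and the mean of $\bar u$ is at most $cr^{\gamma-2}/\varepsilon\le cP_T(\log T)^{\gamma-1}$.

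By concavity, Lemma 5 bounds the information in $V$ by
$$NLT\big(D\log P_T+c\log(2+\log P_T)\big)+o(N).$$
Divide by $NLT$ and let $N\to\infty$. ∎

### F. Proof of Proposition 5

We have $I(X;Y)\ge I(X;Y\mid\omega)-I(\omega;Y\mid X)$. Round each coordinate of $\omega$ to one of $\lceil\sqrt P\rceil$ levels. The resulting error in $HX$ has mean energy at most $NL\beta^2p$. Therefore
$$I(\omega;Y\mid X)\le pN\log\lceil\sqrt P\rceil+NL\log(1+\beta^2p).$$
Divide by $NL$. ∎
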